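# The Square Loop: Closing a Chain of Tetrahedra at the Best Possible Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Świerczkowski proved that regular tetrahedra glued face to face never form a closed loop. Elgersma and Wagon found embedded chains of $n$ tetrahedra that miss closure by about $1/n$, and asked whether the gap can be exponentially small. We determine the best possible exponential rate. Every chain of $n$ tetrahedra has gap at least $3^{-n/4-o(n)}$. For each $n=4\cdot3^k$ with $k\ge2$, we give an explicit embedded chain with gap below $\frac n2\,3^{-n/4}$. Its angular error is exactly the least possible for $n$ tetrahedra, even among chains that pass through themselves. For example, 324 tetrahedra close to within $10^{-36}$, and 972 close to within $10^{-113}$.

## 1. Introduction

Steinhaus [11] asked whether a face-to-face chain of congruent regular tetrahedra can return exactly to its start. Świerczkowski [12] showed that it cannot; other proofs are due to Dekker [2] and Mason [8]. He later asked whether the error can be arbitrarily small.

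Computer searches by Elgersma and Wagon [3] gave an embedded chain of 540 tetrahedra with error about $7\cdot10^{-18}$. Their quadrahelix [4] then answered Świerczkowski's question, but it needs on the order of $1/\epsilon$ tetrahedra for an error of $\epsilon$. Question 2 of [4] asks for a pattern that needs only $O(\log(1/\epsilon))$. Exact loops do exist if the tetrahedra need not be regular [1].

We give such a pattern and prove that its exponential rate cannot be improved. Edges have length 1 unless stated otherwise.

**Definition 1.** A *chain* is a sequence $T_1,\dots,T_n$ of regular tetrahedra, each with an entry face and a different exit face, such that $T_{i+1}$ is the mirror image of $T_i$ in the exit face of $T_i$ and is entered through that face. The chain is *embedded* if the tetrahedra have disjoint interiors.

As in [4], let $T_0$ be the invisible mirror image of $T_1$ in its entry face. Label the vertices of $T_0$ by $1,2,3,4$. Each new vertex inherits the label of the vertex it replaces, and each face has the label of the opposite vertex. Let $r_0,\dots,r_{n-1}$ be the labels of the entry faces, and let $\phi_i$ be the reflection in face $i$ of $T_0$. Consecutive $r_i$ are distinct, and
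$$\Omega=\phi_{r_0}\phi_{r_1}\cdots\phi_{r_{n-1}}$$
is the label-preserving isometry from $T_0$ to $T_n$.

**Definition 2.** The *gap* of a chain is the Hausdorff distance between $T_0$ and $T_n$. For even $n$, its *angular error* is the rotation angle $\psi\in[0,\pi]$ of the linear part of $\Omega$.

In [4] the gap is minimized over the three possible entry faces of $T_1$. Our bounds on the gap hold under either convention.

**Theorem 1.** Let $k\ge2$ and $n=4\cdot3^k$. The square loop $SQ_k$ of §3 is an embedded chain of $n$ tetrahedra with
$$\psi=4\sin^{-1}\!\big(3^{-n/4}\big)\qquad\text{and}\qquad\text{gap}<\tfrac n2\,3^{-n/4}.$$

**Theorem 2.** Consider any chain of $n$ tetrahedra, embedded or not.

**(a).** If $n$ is even, then $\psi\ge4\sin^{-1}(3^{-n/4})$.

**(b).** If $n$ is even, then the gap exceeds $\frac15\,3^{-n/4}$.

**(c).** For every $\eta>0$, the gap is at least $C_\eta\,3^{-(1/4+\eta)n}$, where $C_\eta>0$ depends only on $\eta$.

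So the square loops attain (a) with equality. Embedded chains are an exponentially small fraction of all chains, because six consecutive tetrahedra around an edge collide. Even so, forbidding collisions does not change the best exponent.

**Corollary 3.** Let $N(\epsilon)$ be the least length of an embedded chain with gap below $\epsilon$. Then
$$\liminf_{\epsilon\to0}\frac{N(\epsilon)}{\log_3(1/\epsilon)}=4\qquad\text{and}\qquad\limsup_{\epsilon\to0}\frac{N(\epsilon)}{\log_3(1/\epsilon)}\le12.$$

**Proof.** The lower limit is at least 4 by Theorem 2(c), and at most 4 by Theorem 1. Given a small $\epsilon$, take the least $n=4\cdot3^k$ with $\frac n2\,3^{-n/4}\le\epsilon$. Then $\frac n6\,3^{-n/12}>\epsilon$, so $n\le(12+o(1))\log_3(1/\epsilon)$. □

| $k$ | $n$ | every gap exceeds | gap of $SQ_k$ is below |
|---|---|---|---|
| 2 | 36 | $1.0\cdot10^{-5}$ | $9.2\cdot10^{-4}$ |
| 3 | 108 | $2.6\cdot10^{-14}$ | $7.1\cdot10^{-12}$ |
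| 4 | 324 | $4.5\cdot10^{-40}$ | $3.7\cdot10^{-37}$ |
| 5 | 972 | $2.2\cdot10^{-117}$ | $5.6\cdot10^{-114}$ |

**Table 1.** The bounds of Theorems 2(b) and 1. The quadrahelix exhibited in [4] with gap under $10^{-100}$ has more than $10^{99}$ tetrahedra.

Three ideas are borrowed.

- Closing a loop with four mirror images of a piece inside an acute wedge is the method of [4].
- The recursion of §2, which triples a length and cubes an error, is a geometric form of Grover's fixed-point quantum search [5]. Similar identities occur for composite pulses in magnetic resonance [7].
- The lower bound rests on the fact that rotations given by integer quaternions stay unusually far from the identity. This effect is known from the approximation of matrices and quantum gates [6, 9].

The new point is that the symmetries of the tetrahedron realize Grover's recursion with no wasted tetrahedra and no collisions. The proofs need no computer. Their only numerical input is a short table in the Appendix.

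## 2. The Twisted Rod

Our building block is a chain whose two end faces are very nearly parallel. When using coordinates we scale the edges to length $2\sqrt2$. Let $P$ be the tetrahedron with vertices
$$v_1=(1,1,1),\quad v_2=(1,-1,-1),\quad v_3=(-1,1,-1),\quad v_4=(-1,-1,1).$$
We need two of its symmetries, a rotary reflection and its square:
$$J(x,y,z)=(y,-x,-z),\qquad H(x,y,z)=(-x,-y,z).$$

A *twisted mirror* in a face is the reflection in that face followed by a turn of $\pm120^\circ$ about the normal through its center. It takes a tetrahedron on that face to the tetrahedron on the other side, so it can be used to extend a chain. If $L$ is its linear part and $a$ is a unit normal of the face, then $La=-a$. For any unit vector $b$, splitting $b$ along $a$ and $a^\perp$ gives
$$b\cdot Lb=-(a\cdot b)^2-\tfrac12\big(1-(a\cdot b)^2\big)=-\tfrac12\big(1+(a\cdot b)^2\big).\tag{1}$$

The *rod* $R_0$ is $P$, entered through face 1 and left through face 4. Given $R_k$, choose a twisted mirror $S_k$ in its exit face. Form $R_{k+1}$ by attaching $S_kR_k$ at the exit face and $HS_kR_k$ at the entry face. By induction, $R_k$ is a chain of $3^k$ tetrahedra with $P$ in the middle, and $H$ maps it to itself with the order reversed.

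Let $a_k$ be the outward unit normal of the exit face of $R_k$, and let $c_k$ be its $z$-coordinate. The outward normal of the entry face is $Ha_k$.

**Cubing Lemma.** We have $c_{k+1}=-c_k^3$, and therefore $c_k^2=3^{-3^k}$.

**Proof.** Let $e=(0,0,1)$ and let $L$ be the linear part of $S_k$. The new exit face is the image under $S_k$ of the old entry face. Since $Ha_k=2c_ke-a_k$,
$$a_{k+1}=LHa_k=a_k+2c_k\,Le.$$
By (1), $c_{k+1}=c_k-c_k(1+c_k^2)=-c_k^3$. Finally $a_0=-v_4/\sqrt3$, so $c_0^2=\frac13$. □

The recursion is easy to run on strings. Let $\alpha_k$ list the labels of the exit faces from $P$ to the end of $R_k$, so that $\alpha_0=4$. A bar denotes reversal, and $H$ acts on labels as $h=(14)(23)$. A plain mirror preserves labels, while the $120^\circ$ turn permutes three of them cyclically. This gives the following rule.

> Choose a 3-cycle $\pi$ fixing the last label of $\alpha_k$. To get $\alpha_{k+1}$, append to $\alpha_k$ all but the first label of $\pi\big(\overline{\alpha_k}\;h(\alpha_k)\big)$.

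We fix the first two choices so that
$$\alpha_1=43,\qquad\alpha_2=43241.$$
All later choices are free. One possibility is $\alpha_3=43241\,234213412$.

## 3. The Square Loop

The *arm* $A_k$ is the part of $R_k$ that follows $P$. It is attached to face 4 of $P$, so $JA_k$ is attached to face 3. The *corner* $C_k$ consists of $JA_k$ in reverse order, then $P$, then $A_k$. It is a chain of $m=3^k$ tetrahedra. Its outward end normals are $Ja_k$ and $a_k$, and
$$a_k\cdot Ja_k=-c_k^2=-3^{-m}.\tag{2}$$
Thus the end planes are almost perpendicular, and the error of the rod has been squared at no cost in length.

For any chain $Q$, let $Q^\square$ consist of four copies of $Q$, each the mirror image of the preceding copy in that copy's exit face. The *square loop* is $SQ_k=C_k^\square$.

The map $J$ acts on labels as the 4-cycle $j=(1\,2\,4\,3)$, so the faces of $C_k$ read $\gamma=\overline{j(\alpha_k)}\,\alpha_k$. The reflection string of $SQ_k$ is $\gamma\,\bar\gamma\,\gamma\,\bar\gamma$, with the last label of each factor removed. For example,
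$$SQ_2=234134324\ \ 142343143\ \ 234134324\ \ 142343143.$$

**Four-Copy Lemma.** Let $Q$ be a chain of unit tetrahedra whose outward unit end normals have inner product $-c$, with $0<c\le\frac13$. Let $\delta$ be the distance from the center of its entry face to the plane of its exit face. Then $Q^\square$ has angular error $4\sin^{-1}c$ and gap at most $4c(\delta+0.82)$. If $Q$ is embedded and lies on the inner side of both end planes, then $Q^\square$ is embedded.

**Proof.** The inner sides of the two planes form a wedge of angle $\beta=\cos^{-1}c<\frac\pi2$. Starting from $T_0$, we reach the last tetrahedron by four reflections, in planes through the edge of the wedge at angles $0,\beta,2\beta,3\beta$. These reflections preserve labels. So $\Omega$ is the rotation about that edge through $4\beta=2\pi-4\sin^{-1}c$.

A point at distance $r$ from the edge moves by $2r\sin2\beta=4rc\sin\beta$. The center of the entry face has $r=\delta/\sin\beta$, and all of $T_0$ is within $\sqrt{2/3}<0.82$ of that center. This bounds the gap.

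Under the last hypothesis the four copies lie in four consecutive wedges. These have disjoint interiors because $4\beta<2\pi$. □

## 4. The Absence of Collisions

It remains to show that the corner is embedded and stays in its wedge. Fix $k\ge2$. The rod $R_k$ is a row of $3^{k-2}$ copies of $R_2$, which we call *blocks*. Their end faces are the *joints*. We inspect one block and then show that all the blocks point in almost the same direction.

A face reflection replaces a vertex $v$ by $\frac23(\text{sum of the other three})-v$. Following $\alpha_2$, the four tetrahedra after $P$ are
$$v_1v_2v_3w_1,\qquad v_1v_2w_1w_2,\qquad v_1w_1w_2w_3,\qquad v_1w_2w_3w_4,$$
where
$$w_1=\tfrac{(5,5,-5)}3,\quad w_2=\tfrac{(31,1,-1)}9,\quad w_3=\tfrac{(83,77,13)}{27},\quad w_4=\tfrac{(271,79,209)}{81}.$$
The exit face $w_2w_3w_4$ has normal $a_2=(139,19,-1)/\sqrt{3^9}$. Call its center $f$.

**Block Lemma.** The rod $R_2$ is embedded and lies on the inner side of both its end planes.

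**Proof.** The two neighbors of $P$ are separated by the plane $x+y=0$, so $R_1$ is embedded. The vertices $v_1,\dots,v_4,w_1,Hw_1$ of $R_1$ satisfy $5x-y+z\le5$, with equality on its exit face $v_1v_2w_1$. This plane therefore separates $R_1$ from $S_1R_1$. Applying $H$ separates $R_1$ from $HS_1R_1$. The two outer copies lie in $x\ge1$ and $x\le-1$, respectively. So $R_2$ is embedded.

The function $139x+19y-z$ equals 481 at $w_2,w_3,w_4$ and is at most 265 at the other vertices of $R_2$. This settles the exit plane, and $H$ settles the entry plane. □

Rotate the horizontal coordinates by setting
$$s=\frac{139x+19y}{\sqrt{19682}},\qquad t=\frac{-19x+139y}{\sqrt{19682}}.$$
We still have $J(s,t,z)=(t,-s,-z)$. Let $u$ be the unit vector along the $s$-axis. Then $|u-a_2|<0.008$.

Each block is the image of $R_2$ under an isometry taking $f$ to the center of the block's entry face (compose with $H$ if necessary). The *axis* of the block is the image of the vector $-u$. A *forward normal* of a joint is the unit normal in the direction of travel along $R_k$.

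**Tilt Lemma.** The forward normal of every joint, and the axis of every block, is within $0.05$ of $u$.

**Proof.** The forward normals at the two ends of $R_i$ are $-Ha_i$ and $a_i$, at distance $2|c_i|$. Let $\rho_i$ be the greatest distance between the forward normal of a joint of $R_i$ and that of either end. Then
$$\rho_2=2|c_2|,\qquad\rho_3\le2|c_2|+2|c_3|,\qquad\rho_{i+1}\le\rho_i+4|c_i|.$$
The second bound holds because each inner joint of $R_3$ is one block from an end. The third holds because at most two copies of $R_i$ separate a given copy from an end of $R_{i+1}$.

By the Cubing Lemma, $|c_2|<0.0072$ and $\sum_{i\ge3}|c_i|<10^{-6}$. Hence $\rho_k<0.015$, and any two forward normals differ by less than $0.03$. One of them is $a_2$, so all are within $0.038$ of $u$. The axis of a block is within $0.008$ of the forward normal of its entry face. □

Now take any block. Let $d$ be the vector from the center of its entry face to one of its points, and let $D$ be the vector from that center to the center of its exit face. The *depth* of such a vector is its component along the block's axis, and the *offset* is the length of its perpendicular component. The Appendix shows that
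$$\begin{aligned}
d:&\quad |d|<7.7,\quad\text{depth}>-0.02,\quad\text{offset}<3.6,\quad\text{depth}-\text{offset}>-1.7;\\
D:&\quad |D|<7.1,\quad\text{depth}>6.86,\quad\text{offset}<1.72.
\end{aligned}\tag{3}$$

By the Tilt Lemma, some rotation takes the axis to $u$ while moving each vector by at most $0.05$ times its length. It moves $d$ by less than $0.385$ and $D$ by less than $0.355$. The function $s-|t|$ has Lipschitz constant $\sqrt2$. Therefore
$$\begin{gathered}
s(d)>-0.41,\qquad|t(d)|<4,\qquad s(d)-|t(d)|>-2.3,\\
s(D)>6.5,\qquad|t(D)|<2.1.
\end{gathered}\tag{4}$$

**Rod Lemma.** The rod $R_k$ is embedded and lies on the inner side of both its end planes.

**Proof.** Take a joint with center $q$ and forward normal $\nu$. Let $p$ lie in a later block, with $i$ whole blocks between that block and the joint. If $i=0$, the Block Lemma gives $\nu\cdot(p-q)\ge0$. If $i\ge1$, then
$$\nu\cdot(p-q)\ge s(p-q)-0.05\,|p-q|>6.5i-0.41-0.05(7.1i+7.7)>0.$$
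So all later blocks lie in front of the joint's plane. Since $H$ reverses the rod, all earlier blocks lie behind it. Distinct blocks are thus separated by planes, and each block is embedded. □

**Corner Lemma.** The corner $C_k$ is embedded and lies on the inner side of both its end planes.

**Proof.** The arm $A_k$ consists of the four tetrahedra of $A_2$, followed by $M=(3^{k-2}-1)/2$ whole blocks. The Appendix gives $|t(p)|<2.5$ and $|p|<4.4$ on $A_2$, as well as
$$s(f)>3.43,\qquad|t(f)|<0.86,\qquad|f|<3.7.$$
A point in the $i$th whole block has the form $p=f+D_1+\dots+D_{i-1}+d$. By (4),
$$s(p)>3\quad\text{and}\quad s(p)>|t(p)|\qquad\text{on the whole blocks of }A_k.\tag{5}$$

By the Rod Lemma, $P\cup A_k$ and its image $P\cup JA_k$ are embedded. Suppose that $p=Jp'$ with $p,p'\in A_k$. Then
$$s(p)=t(p'),\qquad s(p')=-t(p).$$
If one of the two points is in a whole block, the other has $|t|>3$ and is also in a whole block. Then (5) gives the contradiction
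$$s(p)\le|t(p')|<s(p')\le|t(p)|<s(p).$$
So both points lie in $A_2$. But the seven vertices of $A_2$ satisfy $x+y-z\ge1$ and $-x+y+z\le1$. This says that the plane $x+y-z=1$ separates $A_2$ from $JA_2$. Hence $C_k$ is embedded.

Let $f_k$ be the center of the exit face, and let $W$ be the half-space $a_k\cdot(p-f_k)\le0$. It contains $P\cup A_k$ by the Rod Lemma. For $p\in A_k$, (3) and (4) give
$$|t(p)|<2.8+2.1M,\qquad|p|<4.4+7.1M,$$
while
$$s(f_k)>3.4+6.5M,\qquad|f_k|<3.7+7.1M.$$
Since $s(J^{\pm1}p)=\pm t(p)$, the Tilt Lemma yields
$$a_k\cdot(J^{\pm1}p-f_k)<(2.8+2.1M)-(3.4+6.5M)+0.05(8.1+14.2M)<0.$$
Thus $W$ also contains $JA_k$ and $J^{-1}A_k$. It follows that $C_k\subset W\cap JW$. □

**Proof of Theorem 1.** Return to unit edges. By (2) and the Corner Lemma, the Four-Copy Lemma applies to $C_k$ with $c=3^{-m}=3^{-n/4}$. So $SQ_k$ is embedded and has the stated angular error. The centers of two faces of a tetrahedron are $\frac13$ apart, so $\delta\le m/3$. The gap is at most $(\frac n3+3.28)\,3^{-n/4}$, which is below $\frac n2\,3^{-n/4}$ because $n\ge36$. □

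## 5. Arithmetic and Geometry

We now prove that no chain does substantially better. Center $T_0$ at the origin, with its vertices along $v_1,\dots,v_4$. The symmetries of $T_0$ are then signed permutation matrices. The first lemma is a form of the classical argument against exact closure [2, 8, 12].

**Denominator Lemma.** The linear part $\Lambda$ of $\Omega$ is not an integer matrix.

**Proof.** Three times the linear part of $\phi_i$ is $3I-2v_iv_i^{\mathrm T}$, which is congruent to $v_iv_i^{\mathrm T}$ modulo 3. Distinct $v_i$ have inner product $-1$. Hence $3^n\Lambda\equiv\pm v_{r_0}v_{r_{n-1}}^{\mathrm T}\not\equiv0\pmod3$. □

The Hausdorff distance ignores labels, so a small gap might match the vertices in a permuted order. The next lemma allows for this.

**Matching Lemma.** If the gap $g$ is less than $\frac17$, then there is a symmetry $\tau$ of $T_0$ such that $\Lambda\tau$ is a rotation through an angle $\chi\in(0,\pi]$ with $\sin(\chi/2)\le3.5\,g$.

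**Proof.** Let $v$ be a vertex of $T_0$ and put $w=v/|v|$. Every $p\in T_0$ satisfies $w\cdot(v-p)\ge\sqrt{2/3}\,|v-p|$. Some vertex $v'$ of $T_n$ has $w\cdot v'\ge w\cdot v-g$, and $v'$ is within $g$ of a point $p\in T_0$. Then $w\cdot(v-p)\le2g$, so
$$|v-v'|\le(1+\sqrt6)\,g\le3.5\,g<\tfrac12.$$
Thus $v\mapsto v'$ is a bijection of vertices. It extends to an isometry $\Omega\tau$, where $\tau$ is a symmetry of $T_0$.

The vertices of $T_0$ satisfy $\sum v=0$ and $\sum vv^{\mathrm T}=\frac12I$. In the Frobenius norm, therefore,
$$\|\Lambda\tau-I\|_F^2\le2\sum|v'-v|^2\le98g^2<2.$$
This excludes the eigenvalue $-1$, so $\Lambda\tau$ is a rotation. The left side then equals $8\sin^2(\chi/2)$. By the Denominator Lemma, $\chi\ne0$. □

For odd $n$ we need the following case of Ridout's theorem [10]. *If $\xi$ is a real algebraic irrational and $\kappa>0$, there is $C>0$ such that $|\xi-b/3^l|\ge C\,3^{-(1+\kappa)l}$ for all integers $b$ and $l\ge0$.*

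**Proof of Theorem 2.** Regard vectors as pure quaternions. Reflection in the plane $v^\perp$ is $p\mapsto-vpv^{-1}$. A product of an even number of such reflections is $p\mapsto qpq^{-1}$, where $q$ is the product of the normals. The cosine of half its rotation angle is $|\operatorname{Re}q|/|q|$.

**(a)** Here $q=v_{r_0}\cdots v_{r_{n-1}}$, and $|q|=3^{n/2}$ is an odd integer. Modulo 2, every $v_i$ equals $\mathbf i+\mathbf j+\mathbf k$, whose square is $-3\equiv1$. So $\operatorname{Re}q$ is odd as well. Since $\Lambda\ne I$, we get $|\operatorname{Re}q|\le3^{n/2}-2$. Therefore
$$2\sin^2(\psi/4)=1-\cos(\psi/2)\ge2\cdot3^{-n/2}.$$

For the other two parts we may assume $g<\frac17$ and apply the Matching Lemma. It gives
$$(3.5\,g)^2\ge\sin^2(\chi/2)\ge1-\cos(\chi/2)>0.\tag{6}$$
The symmetry $\tau$ is a product of $\mu\le3$ transpositions of vertices. Each is a reflection whose normal $\frac12(v_i-v_{i'})$ is an integer vector of length $\sqrt2$. As $\Lambda\tau$ is a rotation, $n+\mu$ is even. So $\cos(\chi/2)$ is an integer divided by $\sqrt{2^\mu3^n}$.

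**(b)** If $n$ is even, then $\mu$ is 0 or 2, and $\cos(\chi/2)$ is an integer divided by the integer $2\cdot3^{n/2}$. Hence $1-\cos(\chi/2)\ge\frac12\,3^{-n/2}$. Now (6) gives the bound, since $3.5\sqrt2<5$.

**(c)** By (b) we may take $n=2l+1$. Then $\mu$ is 1 or 3, so $\cos(\chi/2)=b/(\sqrt{24}\cdot3^l)$ for an integer $b$. Ridout's theorem with $\xi=\sqrt{24}$ and $\kappa=4\eta$ gives
$$1-\cos(\chi/2)\ge\frac C{\sqrt{24}}\,3^{-(1+4\eta)n/2},$$
and (6) completes the proof. □

## 6. A Self-Intersecting Pattern

The factor $n$ in Theorem 1 comes from the distance between the chain and the axis of $\Omega$. If collisions are allowed, a second recursion keeps that distance bounded. This shows that Theorem 2(b) is sharp up to its constant.

**Theorem 4.** For every $n=4\cdot3^k$ there is a chain of $n$ tetrahedra, not necessarily embedded, with gap below $7\cdot3^{-n/4}$.

**Proof.** Let $Q$ be a chain of $m$ unit tetrahedra. Let its entry face have center $p$ and outward unit normal $b$, and let its exit face have center $q$ and outward unit normal $a$. Suppose that $a\cdot b=-c$ with $c=3^{-m}$.

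Attach a plain mirror image of $Q$ at the entry face and a twisted mirror image, with linear part $L$, at the exit face. Traverse the resulting chain of $3m$ tetrahedra starting with the twisted copy. Its data are
$$b'=Lb,\quad p'=q+L(p-q),\quad a'=a+2cb,\quad q'=q+2\big(b\cdot(p-q)\big)b.$$
By (1), $a'\cdot b'=c-c(1+c^2)=-3^{-3m}$. Also
$$a'\cdot(p'-q')=-a\cdot(p-q)+2c\,b\cdot L(p-q)-2c\,b\cdot(p-q).$$
So the distance $\delta=|a\cdot(p-q)|$ grows by at most $4c\,|p-q|\le\frac43m\,3^{-m}$.

Start with one tetrahedron, for which $c=\frac13$ and $\delta=\frac13\sqrt{2/3}$. At every stage,
$$\delta\le\tfrac13\sqrt{2/3}+\tfrac43\sum_{m=1,3,9,\dots}m\,3^{-m}<0.87.$$
The Four-Copy Lemma bounds the gap by $4(0.87+0.82)\,3^{-n/4}$. □

## 7. Open Questions

Our loops are optimal at the lengths $4\cdot3^k$. We have not determined the best gap at the lengths in between.

**Question 1.** Does $N(\epsilon)/\log_3(1/\epsilon)$ converge? By Corollary 3, the limit could only be 4.

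For $n=4\cdot3^k$, Theorems 2 and 4 determine the smallest gap of an arbitrary chain to within a factor of 35. For embedded chains a factor of order $n$ remains.

**Question 2.** Are there infinitely many embedded chains with gap $O(3^{-n/4})$?

## Appendix: The Coordinates of a Block

Table 2 is computed from the exact vertices in §4. The twelve vertices of $R_2$ are the first six points and their images under $H$. In this model block, the depth of $p-f$ is $s(f)-s(p)$, and its offset is the distance from $(t(p),z(p))$ to $(t(f),z(f))$.

| $p$ | $s$ | $t$ | $z$ | depth, offset of $p-f$ | depth, offset of $Hp-f$ |
|---|---:|---:|---:|---|---|
| $v_1$ | 1.126 | 0.855 | 1.000 | 2.31, 0.02 | 4.56, 1.71 |
| $v_2$ | 0.855 | −1.126 | −1.000 | 2.58, 2.80 | 4.29, 2.00 |
| $w_1$ | 1.877 | 1.426 | −1.667 | 1.56, 2.71 | 5.31, 3.50 |
| $w_2$ | 3.428 | −0.356 | −0.111 | 0.01, 1.63 | 6.86, 1.20 |
| $w_3$ | 3.432 | 2.409 | 0.481 | 0.00, 1.63 | 6.87, 3.30 |
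| $w_4$ | 3.447 | 0.513 | 2.580 | −0.01, 1.63 | 6.88, 2.10 |
| $f$ | 3.436 | 0.855 | 0.984 | 0, 0 | 6.87, 1.71 |

**Table 2.** Entries are rounded to the last digit shown.

The bounds on $d$ in (3) hold at every vertex. Each defines a convex set, so they hold on the whole block. The bounds on $D$ come from the last row.
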